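\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A short proof of Sch\"{u}tt's theorem for vector-valued sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-sided estimate of Edmunds and Netrusov for the entropy numbers of an operator acting coordinatewise from $l_p^m(X)$ to $l_q^m(Y)$ is derived, with explicit constants, from two short counting arguments. The same arguments apply to more general diagonal operators.
\end{abstract}

\section{Introduction}

Entropy numbers of embeddings of function spaces are commonly estimated by passing to sequence spaces, where the basic tool is Sch\"{u}tt's theorem \cite{Sch} on the embedding of $l_p^m$ in $l_q^m$. Edmunds and Netrusov \cite{EN3} extended that theorem to the operator
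\[
T(m):l_p^m(X)\rightarrow l_q^m(Y),\qquad T(m)(x)=(T_0x_1,\dots,T_0x_m),
\]
where $0<p<q\leq\infty$ and $T_0$ is any bounded linear map between quasi-Banach spaces $X$ and $Y$. They determined $e_n(T(m))$, up to constants, in terms of $\Vert T_0\Vert$ and $e_1(T_0),\dots,e_n(T_0)$. Mayer and Ullrich \cite{MU} later applied this result to spaces of small mixed smoothness.

The proof in \cite{EN3} has several layers. For the upper estimate, the largest coordinates of a vector are selected, the possible selections are counted by an estimate of binomial coefficients, and the selected part is covered with the help of a dyadic grid on a simplex. The lower estimate uses a product packing, a family of sets with small intersections, and a superposition of several scales. These arguments give information at constant multiples of $n$, so that a final comparison of indices is needed. The simplest account known to us is Section 3 of \cite{MU}, which shortens the treatment of the grid and keeps the overall scheme.

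Here the theorem is proved in full from two lemmas, each of which works at the index $n$ itself. For the upper estimate we construct a single net and count it by summing a geometric series; this replaces the selection of coordinates, the binomial estimate and the grid. For the lower estimate we count the points of a Cartesian product that one ball can contain. Applied to single coordinates and to blocks of coordinates, this count gives both terms of the answer, and no code or family of sets has to be constructed. Nothing is quoted in the proofs, not even the scalar theorem.

Two ideas are retained from \cite{EN3}: the $i^{th}$ coordinate is given a number of bits proportional to $\Vert x_i\Vert^p$, and lower estimates come from products of separated sets (Lemmas 2.3 and 2.6 there; see also \cite{EN2}). The counting devices are classical. Exponential weights are familiar from Chernoff's bound and from the counting of lattice points in balls \cite{MO}; the count in Lemma \ref{pack} is the estimate of a Hamming ball that underlies the Gilbert--Varshamov bound \cite{Gil}; and the use of one non-zero coordinate in each block goes back at least to Kautz and Singleton \cite{KS}.

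\section{Preliminaries}

\subsection{Background}

Logarithms are to base $2$, the cardinality of a set $S$ is $\sharp S$, and $\lceil t\rceil$ is the least integer not less than $t$. We fix $0<p<q\leq\infty$ and put
\[
\alpha=1/p-1/q.
\]
When $q=\infty$, any power with exponent $1/q$ is read as $1$. Balls are closed, and $B_X$ is the unit ball of $X$. A quasi-Banach space is $r$-normed, where $0<r\leq1$, if $\Vert u+v\Vert^r\leq\Vert u\Vert^r+\Vert v\Vert^r$ for all $u,v$. In such a space a ball of radius $\varepsilon$ has diameter at most $2^{1/r}\varepsilon$.

For a bounded linear map $U:X\rightarrow Y$, the entropy number $e_n(U)$ is the infimum of the $\varepsilon>0$ for which some $2^{n-1}$ balls in $Y$ of radius $\varepsilon$ cover $U(B_X)$. Clearly $e_n(U)\leq\Vert U\Vert$, and $e_n(\lambda U)=\lambda e_n(U)$ for $\lambda>0$.

The space $l_p^m(X_i)$ is $X_1\times\dots\times X_m$ with the quasi-norm $(\sum_i\Vert x_i\Vert^p)^{1/p}$, and $l_q^m(Y_i)$ is defined likewise, with a maximum if $q=\infty$. The subscript $i$ is dropped when the factors coincide. If each $Y_i$ is $r$-normed, then each $Y_i$ is $\min(r,q)$-normed and, by Minkowski's inequality, so is $l_q^m(Y_i)$. Given bounded linear maps $T_i:X_i\rightarrow Y_i$, their \emph{direct sum} is
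\begin{equation}
T:l_p^m(X_i)\rightarrow l_q^m(Y_i),\qquad Tx=(T_1x_1,\dots,T_mx_m).\label{sum}
\end{equation}
Thus $T(m)$ is the direct sum of $m$ copies of $T_0$.

For comparison we recall the scalar theorem in its principal range.

\begin{theorem}
\label{scalar}If $2\leq n\leq m\leq2^n$, then $e_n(id:l_p^m\rightarrow l_q^m)$ lies between two positive multiples, depending only on $p$ and $q$, of $\left(n^{-1}\log(2m/n)\right)^{\alpha}$.
\end{theorem}

For $p\geq1$ this is due to Sch\"{u}tt \cite{Sch}. The extension to all $p>0$ is contained in \cite{ET}, \cite{EN1}, \cite{GL} and \cite{K}, and is surveyed in \cite{KV}. It is also the special case of Theorem \ref{main} in which $T_0$ is the identity on the scalars, since $e_k(T_0)$ then decays exponentially.

\subsection{Preparatory results}

In both lemmas $T$ is the direct sum (\ref{sum}).

\begin{lemma}
\label{cover}Let $n\geq2$, and let $L_1,\dots,L_m\geq1$ be real numbers such that $\sum_i4^{-L_i}\leq n/4$. Then
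\[
e_n(T)\leq2^{1/q}(24/n)^{\alpha}M,\quad\text{where}\quad M=\max_{i\leq m,\ k\leq n}\max\left(L_i^{\alpha}\Vert T_i\Vert,\ k^{\alpha}e_k(T_i)\right).
\]
\end{lemma}

\begin{proof}
By homogeneity it is enough to show that $e_n(T)\leq2^{1/q}(24/n)^{\alpha}$ when $M<1$. For $1\leq k\leq n$ we then have $k^{1/p}e_k(T_i)<k^{1/q}$, so there is a set $N_{i,k}\subset Y_i$, with at most $2^{k-1}$ points, such that every point of $T_i(k^{1/p}B_{X_i})$ is within $k^{1/q}$ of one of them. Put $N_{i,0}=\{0\}$, and let $\Gamma$ be the union of the products $N_{1,k_1}\times\dots\times N_{m,k_m}$ over all integers $k_i$ such that
\[
k_i=0\text{ or }k_i>L_i\text{ for each }i,\qquad\sum_ik_i\leq n/12.
\]
Multiply the cardinality of each product by $8^{n/12-\sum k_i}\geq1$, and then drop the restriction on $\sum k_i$. This gives
\[
\sharp\Gamma\leq2^{n/4}\prod_{i=1}^m\Big(1+\sum_{k>L_i}2^{k-1}8^{-k}\Big)\leq2^{n/4}\exp\Big(\frac23\sum_{i=1}^m4^{-L_i}\Big)\leq2^{n/4}e^{n/6}.
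\]
As $e^2<8$, we have $\sharp\Gamma\leq2^{n/2}\leq2^{n-1}$.

Now let $x\in l_p^m(X_i)$, write $t_i=\Vert x_i\Vert^p$, and suppose that $\sum t_i\leq n/24$. If $t_i\leq L_i$, take $k_i=0$ and $y_i=0$; then
\[
\Vert T_ix_i-y_i\Vert\leq L_i^{-\alpha}t_i^{1/p}\leq t_i^{1/q}.
\]
If $t_i>L_i$, take $k_i=\lceil t_i\rceil\leq2t_i$ and choose $y_i\in N_{i,k_i}$ with
\[
\Vert T_ix_i-y_i\Vert\leq k_i^{1/q}\leq(2t_i)^{1/q}.
\]
Since $\sum k_i\leq2\sum t_i\leq n/12$, the point $y=(y_1,\dots,y_m)$ belongs to $\Gamma$, and $\Vert Tx-y\Vert\leq(n/12)^{1/q}$. Hence $(n/24)^{1/p}e_n(T)\leq(n/12)^{1/q}$, as required.
\end{proof}

\begin{lemma}
\label{pack}Let the $Y_i$ be $\rho$-normed, let $\delta>0$, and let $h$ be a real number with $n/m\leq h\leq n$. If each $T_i(B_{X_i})$ contains at least $4^{h+1}$ points whose mutual distances exceed $\delta$, then
\[
e_n(T)\geq2^{-1/p-1/\rho}(h/n)^{\alpha}\delta.
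\]
\end{lemma}

\begin{proof}
Put $s=\lceil n/h\rceil$, so that $s\leq m$ and $s\leq2n/h$. Put also $N=\lceil4^{h+1}\rceil$ and $\varepsilon=2^{-1/\rho}\delta$. Let $S_i$ consist of $N$ of the given points of $T_i(B_{X_i})$; a ball of radius $\varepsilon$ contains at most one of them. The set
\[
S=S_1\times\dots\times S_s\times\{0\}\times\dots\times\{0\}
\]
has $N^s$ points and lies in the image under $T$ of the ball with centre $0$ and radius $s^{1/p}$.

Fix $z\in l_q^m(Y_i)$. If $y\in S$ and $\Vert y-z\Vert\leq(s/2)^{1/q}\varepsilon$, then the set
\[
I=\{i\leq s:\Vert y_i-z_i\Vert>\varepsilon\}
\]
has at most $s/2$ elements, and each $y_i$ with $i\notin I$ is determined by $z$. There are at most $2^s$ choices of $I$ and at most $N^{s/2}$ choices of $(y_i)_{i\in I}$. The number of balls of radius $(s/2)^{1/q}\varepsilon$ needed to cover $S$ is therefore at least
\[
\frac{N^s}{2^sN^{s/2}}=(N/4)^{s/2}\geq2^{hs}\geq2^n.
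\]
Thus $e_n(T)\geq s^{-1/p}(s/2)^{1/q}\varepsilon=2^{-1/q}s^{-\alpha}\varepsilon$, and it remains to use $s\leq2n/h$.
\end{proof}

\section{The main results}

The following is Theorem 3.1 of \cite{EN3}, with values for the constants.

\begin{theorem}
\label{main}Let $0<p<q\leq\infty$ and $2\leq n\leq m\leq2^n$. Let $T_0:X\rightarrow Y$ be a bounded linear map between $r$-normed quasi-Banach spaces, and put
\[
A=\max\left(\Vert T_0\Vert\left(\frac{\log(m/n)+1}{n}\right)^{\alpha},\ \max_{1\leq k\leq n}(k/n)^{\alpha}e_k(T_0)\right).
\]
Then, with $\kappa=2^{-1/p-1/\min(r,q)}$,
\[
\frac{\kappa}{32\cdot8^{\alpha}}\,A\leq e_n(T(m))\leq2^{1/q}24^{\alpha}A.
\]
\end{theorem}

\begin{proof}
Put $L=\log(2m/n)=\log(m/n)+1$; the hypotheses give $1\leq L\leq n$. Since $m4^{-L}=n^2/(4m)\leq n/4$, Lemma \ref{cover} applies with every $L_i=L$. Here $M=n^{\alpha}A$, and the upper estimate follows.

For the lower estimate we may suppose that $T_0\neq0$. We apply Lemma \ref{pack} twice, with $\rho=\min(r,q)$.

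First, let $0<b<\Vert T_0\Vert$ and choose $u\in T_0(B_X)$ with $\Vert u\Vert>b$. Divide $\{1,\dots,m\}$ into $n$ blocks of almost equal length, each having at least $m/(2n)$ elements, and regard $T(m)$ as the direct sum of the corresponding $n$ operators. In each block consider the vectors that have exactly one non-zero coordinate, equal to $ju/32$ for some $j\in\{1,\dots,32\}$. They lie in the image of the unit ball of that block, and their mutual distances exceed $b/32$. Their number is at least $16m/n=4^{h+1}$, where $h=(L+1)/2\in[1,n]$. Applying Lemma \ref{pack} to these $n$ summands and letting $b\rightarrow\Vert T_0\Vert$, we obtain
\begin{equation}
e_n(T(m))\geq\frac{\kappa}{32}\left(\frac{L}{2n}\right)^{\alpha}\Vert T_0\Vert.\label{first}
\end{equation}

Next, let $5\leq k\leq n$ and $0<\delta<e_k(T_0)$; if $e_k(T_0)=0$ there is nothing to prove. Since $T_0(B_X)$ cannot be covered by $2^{k-1}$ balls of radius $\delta$, we can choose in it, one after another, $2^{k-1}$ points whose mutual distances exceed $\delta$. Now $2^{k-1}=4^{h+1}$ with $h=(k-3)/2$, and $n/m\leq k/5\leq h\leq n$. Applying Lemma \ref{pack} to the $m$ copies of $T_0$ and letting $\delta\rightarrow e_k(T_0)$, we obtain
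\begin{equation}
e_n(T(m))\geq\kappa\left(\frac{k}{5n}\right)^{\alpha}e_k(T_0).\label{second}
\end{equation}

Finally, if $k\leq4$, then $(k/n)^{\alpha}e_k(T_0)\leq(4L/n)^{\alpha}\Vert T_0\Vert$, so these terms of $A$ are controlled by (\ref{first}).
\end{proof}

\bigskip

We end with the companion estimates, stated without proof as Theorem 3.2 of \cite{EN3}; part (ii) is also treated in \cite{MU}. They are not needed for Theorem \ref{main}, but follow in the same way.

\begin{theorem}
\label{further}Let $0<p<q\leq\infty$ and $n\geq2$, and let all the spaces be $r$-normed. There are positive constants $c=c(p,q,r)$ and $C=C(p,q)$ with the following properties.

\noindent(i) Let $T$ be the direct sum (\ref{sum}), where $n\leq m\leq2^n$, $\Vert T_1\Vert\geq\dots\geq\Vert T_m\Vert$ and $\Vert T_1\Vert\leq2\Vert T_n\Vert$. Put
\[
E=\max_{n\leq s\leq m}\Vert T_s\Vert\left(\frac{\log(2s/n)}{n}\right)^{\alpha},\qquad F=\max_{i\leq m,\ k\leq n}(k/n)^{\alpha}e_k(T_i).
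\]
Then $cE\leq e_n(T)\leq C\max(E,F)$.

\noindent(ii) Let $m\leq n$. For $a>0$ let $D(a)$ be the maximum of $(k/n)^{\alpha}e_k(T_0)$ over the integers $k\in[a,n]$, or $0$ if there are none. Then
\[
cD(5n/m)\leq e_n(T(m))\leq CD(n/(32m)).
\]
\end{theorem}

\begin{proof}
(i) Take $L_i=\log(4\max(i,n)/n)$. Then $\sum4^{-L_i}\leq n/8$ and $L_i^{\alpha}\Vert T_i\Vert\leq2(2n)^{\alpha}E$, so Lemma \ref{cover} gives the upper estimate. For the lower one, fix $s\in\{n,\dots,m\}$ and $0<b<\Vert T_s\Vert$. Discarding $T_{s+1},\dots,T_m$ does not increase $e_n(T)$. The proof of (\ref{first}) now applies with $s$ in place of $m$, provided that in the $i^{th}$ coordinate $u$ is replaced by a point $u_i\in T_i(B_{X_i})$ with $\Vert u_i\Vert>b$.

(ii) The proof of (\ref{second}) requires only that $k\geq5$ and $5n/m\leq k\leq n$, and so gives the lower estimate. For the upper one, put $a=n/(32m)$ and suppose, by homogeneity, that $n^{\alpha}D(a)<1$. For each integer $k\in[a,n]$ choose a $k^{1/q}$-net $N_k$ of $T_0(k^{1/p}B_X)$ with at most $2^{k-1}$ points. If $\sum\Vert x_i\Vert^p\leq n/32$, the integers $k_i=\lceil\Vert x_i\Vert^p+a\rceil$ lie in $[a,n]$ and satisfy $\sum(k_i-1)\leq n/16$. Hence $T(m)x$ is within $(\sum k_i)^{1/q}\leq(2n)^{1/q}$ of a point of $N_{k_1}\times\dots\times N_{k_m}$. Using the weights $16^{n/16-\sum(k_i-1)}\geq1$, we see that all these products together contain at most
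\[
2^{n/4}\Big(\sum_{k\geq1}2^{k-1}16^{1-k}\Big)^m=2^{n/4}(8/7)^m\leq2^{n/2}\leq2^{n-1}
\]
points. Thus $e_n(T(m))\leq(32/n)^{1/p}(2n)^{1/q}=32^{1/p}2^{1/q}n^{-\alpha}$.
\end{proof}

\bigskip

In \cite{EN3} the constants in this last result are said to depend on $p$ and $q$ alone, whereas our $c$ also depends on $r$. In (i) this cannot be avoided. Indeed, for $n=2$, $m=4$ and $T_i=T_0$ we have $E=\Vert T_0\Vert$ and $e_2(T)\leq4^{1/q}e_1(T_0)$, while Kaewtem \cite{Kae} showed that the inequality $e_1(T_0)\geq2^{1-1/r}\Vert T_0\Vert$ is sharp in $r$-normed spaces.

\end{document}
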